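\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\dK{{\mathbb K}}\def\dN{{\mathbb N}}
\def\dR{{\mathbb R}}\def\dC{{\mathbb C}}
\def\bL{{\mathbf L}}\def\cE{{\mathcal E}}\def\cB{{\mathcal B}}
\def\ran{{\rm ran\,}}
\def\labelenumi{\rm (\roman{enumi})}

\begin{document}

\title[Fr\'echet spaces with very few operators]
{Operator ranges and non-normable Fr\'echet spaces\\
with the scalar-plus-compact property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separable non-normable Fr\'echet space is constructed on which
every continuous linear operator is the sum of a scalar operator and
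a compact one. This solves, in a stronger form, the problem posed by
J.~Bonet in \cite{B2}. The space is indecomposable. In the complex
case each of its operators has a nontrivial closed invariant
subspace and none is chaotic. The construction joins a sequence of
Argyros--Haydon spaces by means of operator ranges which meet closed
subspaces trivially.
\end{abstract}
\maketitle

\section{Introduction}
{\bf Notations.} The scalar field $\dK$ is $\dR$ or $\dC$, and
$\dN=\{1,2,\dots\}$. An operator is always linear and continuous.
For Fr\'echet spaces $E$ and $G$, the operators from $E$ to $G$ form
the space $\bL(E,G)$, and $\bL(E):=\bL(E,E)$. A Banach space $X$ has
closed unit ball $B_X$ and is regarded as a subspace of $X^{**}$.
For a closed subspace $N\subset X$ we identify $N^{**}$ with the
weak$^*$ closure of $N$ in $X^{**}$, so that $N^{**}\cap X=N$.

\vskip 0.3cm
Gowers and Maurey \cite{GM} found an infinite-dimensional Banach
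space on which all operators are strictly singular perturbations of
scalars. Argyros and Haydon \cite{AH} then replaced ``strictly
singular'' by ``compact''. For Fr\'echet spaces the relevant classes
of small operators are the following.

\begin{definition}\label{small}
An operator $S\in\bL(E,G)$ is called bounded (compact) if it maps
some neighbourhood of zero into a bounded (compact) set. It is
called Montel if it maps each bounded set into a compact set.
\end{definition}

Compact operators are both bounded and Montel. The identity of $E$
is bounded exactly when $E$ is normable. In 2010 Bonet \cite{B2}
posed the following problem.

\textit{Does there exist a non-normable Fr\'echet space $E$ such
that every $T\in\bL(E)$ has the form $T=\lambda I+S$, where
$\lambda\in\dK$ and $S$ is bounded?}

Pairs of Fr\'echet spaces between which all operators are bounded
were characterized by Vogt \cite{V}, and there are many such pairs
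of K\"othe spaces. However, no space with a basis can solve the
problem; see Proposition~\ref{bap}. The problem is tied to the
question of which operators must exist on a non-normable space.
Every separable infinite-dimensional Fr\'echet space carries a
hypercyclic operator \cite{BP}. In the complex case it carries a
chaotic one if it has a continuous norm and an unconditional
Schauder decomposition \cite{RFGP}, while the spaces without chaotic
operators found in \cite{BMP} are Banach spaces. Many non-normable
spaces with a continuous norm carry operators without invariant
subspaces \cite{At,Me}. The existence of operators which are not
topologizable in the sense of \.Zelazko \cite{Z} is discussed in
\cite{B1}. We know of no earlier solution of Bonet's problem.

Here the problem is solved affirmatively, and with compact operators
in place of bounded ones. It is proved in Theorem~\ref{main} that
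\textit{there is a separable non-normable Fr\'echet space $E$ with a
continuous norm such that every $T\in\bL(E)$ has the form
$T=\lambda I+K$ with $K$ compact.} In fact there is a continuum of
such spaces, with only compact operators between any two of them.
All operators on $E$ are topologizable. For $\dK=\dC$ all of them
have invariant subspaces, and none is chaotic or frequently
hypercyclic. The space $E$ contains infinite-dimensional Banach
spaces, so our results do not answer the corresponding questions for
nuclear spaces.

Our construction resembles one in the work of Arlinski\u{\i} and
Hassi on $Q$-functions of nonnegative operators \cite{ArH}. Using
von Neumann's theorem \cite{vN}, they place a closed subspace and
its orthogonal complement so that each meets an operator range
trivially. In this way they obtain a proper closed restriction of a
form whose domain nevertheless approximates every vector of the
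larger domain in a weaker sense; see
\cite[Theorem~3.3 and Section~4]{ArH}. In Section~\ref{secF} a similar
configuration is set up for the pair $Z\subset Z^{**}$, where the
approximating vectors can be kept bounded, and it is then repeated
along a sequence of Argyros--Haydon spaces. The trivial
intersections give the resulting Fr\'echet space a continuous norm.
Together with the approximation, this norm forces Montel operators
to be compact. In Section~\ref{secE} a closed subspace is selected
by countably many boundary conditions, and in Section~\ref{secT} it
is shown that every operator on this subspace is scalar plus Montel.

The approximation property used below is of the kind which describes
prequojections, a class of spaces originating in \cite{BD}.
Non-normable prequojections with a continuous norm were constructed
by Behrends, Dierolf, and Harmand \cite{BDH} and by Moscatelli
\cite{Mo}, also from nonreflexive Banach spaces. The existence of
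such spaces is therefore not new; what is added here is the control
of all their operators. The one deep result we rely on is
Theorem~\ref{AHthm}, and only its statement is needed.

\section{Basic preliminaries}

\subsection{Montel operators and compact operators}

\begin{lemma}\label{auto}
Let $E$ and $G$ be Fr\'echet spaces, and let $G$ have a continuous
norm. Assume that for every continuous seminorm $p$ on $E$ there are
a neighbourhood of zero $U$ and a bounded set $D$ in $E$ such that
\begin{equation}\label{A}
 \inf\{\,p(u-v):\ v\in D\,\}=0\quad\mbox{for all}\quad u\in U.
\end{equation}
Then every Montel operator $S\in\bL(E,G)$ is compact.
\end{lemma}
\begin{proof}
Let $q$ be a continuous norm on $G$, and take $U$ and $D$ for the
seminorm $p=q\circ S$. The closure $Q$ of $SD$ in $G$ is compact.
Hence it is compact, and therefore closed, in the normed space
$(G,q)$. By \eqref{A} the set $SU$ lies in the $q$-closure of $SD$.
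Thus $SU\subset Q$.
\end{proof}

For a bounded set $D\subset E$ and $A\in\bL(E,c_0)$, let $\chi_D(A)$
be the infimum of all $r>0$ such that $AD$ is covered by finitely
many balls of radius $r$ in $c_0$. This is the Hausdorff measure of
noncompactness of $AD$. The function $\chi_D$ is a seminorm on
$\bL(E,c_0)$, and $A$ is Montel if and only if $\chi_D(A)=0$ for all
$D$. Moreover,
\begin{equation}\label{chi}
\begin{array}{l}
 \chi_D(\pi A)\le\|\pi\|\,\chi_D(A),\quad \pi\in\bL(c_0),\\[2pt]
 rB_{c_0}\subset AD\ \Longrightarrow\ \chi_D(A)\ge r.
\end{array}
\end{equation}

\subsection{Argyros--Haydon spaces and their quotients}

The next result is contained in
\cite[Theorem~7.4 and Section~10.2]{AH}. Its complex version follows
from the real one by complexification.

\begin{theorem}\label{AHthm}
There is a family $\{X_a\}$, indexed by a set of the cardinality of
the continuum, of separable Banach spaces over $\dK$ such that
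\begin{enumerate}
\item $X_a^*$ is isomorphic to $\ell_1$;
\item every operator on $X_a$ is the sum of a scalar operator and a
compact one;
\item every operator from $X_a$ to $X_b$, $a\ne b$, is compact.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{quot}
Let $X$ be one of the spaces $X_a$. Then
\begin{enumerate}
\item there is $\rho\in\bL(X,c_0)$ such that
$\rho B_X\supset B_{c_0}$ and the subspace $N=\ker\rho$ satisfies
$\dim N^{**}/N=\infty$;
\item every operator from $c_0$ to $X$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By a theorem of Johnson and Rosenthal \cite{JR}, a separable
Banach space whose dual contains $\ell_1$ has a quotient isomorphic
to $c_0$; see also \cite[Proposition~2.e.9]{LT}. So there is a
surjection $(\rho,\rho')$ of $X$ onto $c_0\oplus c_0$, and after
scaling $\rho B_X\supset B_{c_0}$. The operator $\rho'$ maps $N$
onto $c_0$, and hence $N^{**}$ has the quotient $\ell_\infty$. Thus
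$N^{**}$ is nonseparable, while $N$ is separable.

(ii) Let $A\in\bL(c_0,X)$ and take $\rho\in\bL(X_b,c_0)$ as in (i)
for another member $X_b$ of the family. Then $A\rho$ is compact and
$AB_{c_0}\subset A\rho B_{X_b}$.
\end{proof}

From now on $Z_1,Z_2,\dots$ is a fixed sequence of distinct members
of the family $\{X_a\}$. The operators $\rho_k\in\bL(Z_k,c_0)$ and
the subspaces $N_k=\ker\rho_k$ are chosen as in Lemma~\ref{quot}.

\section{Special operator ranges in biduals and the corresponding
boundary maps}\label{secF}

\subsection{Construction of special operator ranges}

\begin{proposition}\label{theta}
For every $k\in\dN$ there is a compact operator
$\theta_k:Z_{k+1}^{**}\to Z_k^{**}$ with $\|\theta_k\|\le 1/2$ and
the following properties:
\begin{enumerate}
\item $\ran\theta_k\subset N_k^{**}$;
\item $\ker\theta_k=\{0\}$ and $\ran\theta_k\cap Z_k=\{0\}$;
\item for every closed subspace $Y\subset Z_{k+1}$ and every
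$v\in Y^{**}$,
\begin{equation}\label{appr}
 \inf\{\,\|\theta_k(v-y)\|:\ y\in Y,\ \|y\|\le\|v\|\,\}=0.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
The image of $N_k^{**}$ in $Z_k^{**}/Z_k$ is infinite-dimensional,
and so it contains the vectors of an infinite biorthogonal system.
Hence there are unit vectors $v_n\in N_k^{**}$ and functionals
$\phi_n\in Z_k^{***}$ which vanish on $Z_k$ and satisfy
$\phi_n(v_n)=1$ and $\phi_n(v_j)=0$ for $j\ne n$. Let $\{f_n\}$ be
dense in the unit ball of the separable space $Z_{k+1}^*$, and put
\[
 \theta_kv=\sum_{n=1}^\infty 2^{-n-1}v(f_n)\,v_n,\quad
 v\in Z_{k+1}^{**}.
\]
This operator is compact, its norm is at most $1/2$, and (i) holds.

If $\theta_kv\in Z_k$, then $0=\phi_n(\theta_kv)=2^{-n-1}v(f_n)$ for
all $n$, so that $v=0$. This gives (ii).

Let $v\in Y^{**}$. By Goldstine's theorem there are $y_j\in Y$ with
$\|y_j\|\le\|v\|$ and $f_n(y_j)\to v(f_n)$ for every $n$. Dominated
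convergence yields $\|\theta_k(v-y_j)\|\to0$, which is (iii).
\end{proof}

\begin{remark}
By the Hahn--Banach theorem, \eqref{appr} without the restriction on
$\|y\|$ holds for $Y=Z_{k+1}$ if and only if
$\ran\theta_k^*\cap Z_{k+1}^\perp=\{0\}$. Together with {\rm (ii)}
this is the counterpart of the two trivial intersections in
\cite[Section~4.1]{ArH}; compare also \cite[Lemma~3.2]{ArH}. The
bound on $\|y\|$ is what rules out Hilbert space. Indeed, if
$Y$ is a closed subspace of a reflexive space, $\theta$ is
injective, and $\theta y_j\to\theta v$ for a bounded sequence
$\{y_j\}\subset Y$, then $v\in Y$.
\end{remark}

\subsection{Construction of the space $F$ and its boundary maps}

For $\xi=(\xi_k)\in\prod_kZ_k^{**}$ put
\[
 \Gamma_k\xi:=\xi_k-\theta_k\xi_{k+1},\qquad
 |\xi|_m:=\max_{k\le m}\|\xi_k\|,
\]
and define
\begin{equation}\label{F}
 F:=\Big\{\,\xi\in\prod_{k=1}^\infty Z_k^{**}:\
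 \Gamma_k\xi\in Z_k\ \mbox{for all}\ k\in\dN\,\Big\}.
\end{equation}
This is a closed subspace of the product, and hence a Fr\'echet
space with the seminorms $|\cdot|_m$. The operators
$\Gamma_k\in\bL(F,Z_k)$ will be called its \textit{boundary maps}.

For a sequence $z=(z_k)$ with $z_k\in Z_k$ and
$\sup_k\|z_k\|<\infty$ define $\gamma z$ by
\[
 (\gamma z)_k:=z_k+\sum_{l>k}\theta_k\theta_{k+1}\cdots\theta_{l-1}z_l.
\]
Since $\|\theta_k\|\le1/2$, the series converges, and
\begin{equation}\label{gamma}
 \gamma z\in F,\qquad \Gamma_k\gamma z=z_k,\qquad
 |\gamma z|_m\le2\sup_l\|z_l\|,\qquad k,m\in\dN.
\end{equation}
Sequences with a single nonzero term give the operators
$\gamma_k\in\bL(Z_k,F)$,
\[
 \gamma_ky=(\theta_1\cdots\theta_{k-1}y,\dots,\theta_{k-1}y,y,0,0,\dots).
\]
They satisfy $|\gamma_ky|_m\le\|y\|$, $\Gamma_k\gamma_k=I$, and
$\Gamma_l\gamma_k=0$ for $l\ne k$.

\begin{lemma}\label{propF}
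The space $F$ has the following properties.
\begin{enumerate}
\item The seminorm $|\cdot|_1$ is a norm.
\item If $\Gamma_1\xi=\dots=\Gamma_m\xi=0$, then
$|\xi|_m=\|\theta_m\xi_{m+1}\|$.
\item A bounded set $D\subset F$ is relatively compact whenever all
the sets $\Gamma_kD$ are relatively compact.
\item For $\xi\in F$ and $m\in\dN$ there are $y_j\in Z_{m+1}$ with
$\|y_j\|\le\|\xi_{m+1}\|$ and
\[
 \lim_{j\to\infty}\Big|\,\xi-\sum_{k=1}^m\gamma_k\Gamma_k\xi
 -\gamma_{m+1}y_j\Big|_m=0.
\]
In particular, $F$ is separable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\xi\in F$ and $\xi_k=0$, then $\theta_k\xi_{k+1}\in Z_k$,
and Proposition~\ref{theta}(ii) gives $\xi_{k+1}=0$. Hence $\xi_1=0$
implies $\xi=0$.

(ii) Here $\xi_k=\theta_k\cdots\theta_m\xi_{m+1}$ for $k\le m$.

(iii) Since $\xi_k=\Gamma_k\xi+\theta_k\xi_{k+1}$ and $\theta_k$ is
compact, each coordinate projection of $D$ is relatively compact. It
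remains to use Tychonoff's theorem and the closedness of $F$.

(iv) The vector under the seminorm is annihilated by
$\Gamma_1,\dots,\Gamma_m$, and its coordinate with index $m+1$ is
$\xi_{m+1}-y_j$. Now apply (ii) and \eqref{appr} with $Y=Z_{m+1}$.
It follows that the separable spaces $\gamma_kZ_k$ span a dense
subspace of $F$.
\end{proof}

\begin{corollary}\label{compF}
Let $X$ be a Banach space and let $A\in\bL(F,X)$. If all the
operators $A\gamma_k$ are compact, then $A$ is compact.
\end{corollary}
\begin{proof}
Choose $m$ and $c$ with $\|A\xi\|\le c|\xi|_m$. If
$|\xi|_{m+1}\le1$, then $\|\Gamma_k\xi\|\le2$ for $k\le m$. By
Lemma~\ref{propF}(iv), $A\xi$ then lies in the closure of the
relatively compact set $\sum_{k\le m+1}2A\gamma_kB_{Z_k}$.
\end{proof}

\section{Special boundary conditions and the corresponding Fr\'echet
space}\label{secE}

The space $F$ still carries the noncompact projections
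$\gamma_k\Gamma_k$. They will be removed by tying the boundary
values $\Gamma_k\xi$ to each other through the common quotient
$c_0$.

\subsection{Construction of the space $E$}

Split $\dN$ into infinitely many infinite sets. Restriction to the
$n$-th set and extension by zero from it define contractions
$\pi_n,\iota_n\in\bL(c_0)$ such that
\begin{equation}\label{pi}
 \pi_n\iota_n=I,\qquad \pi_n\iota_j=0,\quad j\ne n.
\end{equation}
Let $k\mapsto(i_k,n_k)$ be the diagonal enumeration of $\dN^2$; it
satisfies $i_k\le k$. For a sequence $d=(d_i)\in c_0^{\dN}$ of
vectors from $c_0$ put
\[
 \psi_kd:=d_{i_k}+\frac1{n_k}\,\pi_{n_k}d_{i_k+1}.
\]
The vector $\psi_kd$ depends only on $d_1,\dots,d_{k+1}$, and
$\|\psi_kd\|\le2\sup_i\|d_i\|$.

Consider the Fr\'echet space $\cE:=F\times c_0^{\dN}$ with the
seminorms
\[
 \|(\xi,d)\|_m:=\max\{\,|\xi|_m,\|d_1\|,\dots,\|d_m\|\,\},
\]
and its closed subspaces
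\begin{equation}\label{E}
 E_n:=\{\,(\xi,d)\in\cE:\ \rho_k\Gamma_k\xi=\psi_kd\ \mbox{for}\ k\le n\,\},
 \qquad E:=\bigcap_{n=1}^\infty E_n.
\end{equation}
For $u=(\xi,d)$ we write $\Gamma_ku:=\Gamma_k\xi$ and
$\delta_iu:=d_i$. In this notation the boundary conditions read
\begin{equation}\label{bc}
 \rho_k\Gamma_k=\delta_i+\frac1n\,\pi_n\delta_{i+1}
 \quad\mbox{on}\ E,\qquad (i,n)=(i_k,n_k).
\end{equation}
Finally, introduce the bounded set
\[
 \cB:=\{\,u\in E:\ \|u\|_m\le7\ \mbox{for all}\ m\in\dN\,\}.
\]

\begin{proposition}\label{propE}
The Fr\'echet space $E$ is separable and non-normable, and
$\|\cdot\|_1$ is a norm on it. Moreover, for all $i,n\in\dN$ and
$\alpha,\beta\in\dK$,
\begin{equation}\label{lower}
 \chi_\cB(\alpha\delta_i+\beta\pi_n\delta_{i+1})\ge\max\{|\alpha|,|\beta|\}.
\end{equation}
\end{proposition}
\begin{proof}
Separability is inherited from $\cE$. If $u=(\xi,d)\in E$ and
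$\|u\|_1=0$, then $\xi=0$ by Lemma~\ref{propF}(i). Now \eqref{bc}
gives $\|d_i\|\le\|d_{i+1}\|/n$ for all $i$ and $n$, so that $d=0$.

Fix $m$. Since $\theta_m$ is compact and $\dim N_{m+1}=\infty$,
there are unit vectors $y_j\in N_{m+1}$ with $\theta_my_j\to0$. The
vectors $u_j=(\gamma_{m+1}y_j,0)$ belong to $E$ and satisfy
$\|u_j\|_m\to0$ and $\|u_j\|_{m+1}=1$. Hence no set
$\{u\in E:\|u\|_m\le1\}$ is bounded, and $E$ is not normable.

Let $\sup_i\|d_i\|\le1$. Choose $z_k\in Z_k$ with
$\rho_kz_k=\psi_kd$ and $\|z_k\|\le2$. Then $(\gamma z,d)\in\cB$ by
\eqref{gamma}. Apply this to the sequences whose only nonzero term
is $d_i=x$, or $d_{i+1}=\iota_nx$, where $x\in B_{c_0}$. It follows
that $(\alpha\delta_i+\beta\pi_n\delta_{i+1})\cB$ contains both
$\alpha B_{c_0}$ and $\beta B_{c_0}$, and \eqref{chi} gives
\eqref{lower}.
\end{proof}

\subsection{Approximation and extension}

The next proposition says that a vector which satisfies finitely
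many of the boundary conditions can be approximated by vectors from
a fixed bounded set which satisfy all of them.

\begin{proposition}\label{apprE}
Let $m\in\dN$, $u\in E_{m+1}$, and $\|u\|_{m+2}\le1$. Then
\[
 \inf\{\,\|u-w\|_m:\ w\in\cB\,\}=0.
\]
In particular, $E$ satisfies the assumption \eqref{A} of
Lemma~\ref{auto}.
\end{proposition}
\begin{proof}
Let $u=(\xi,d)$ and $d'=(d_1,\dots,d_{m+2},0,0,\dots)$. For
$k\le m+1$ put $z_k=\Gamma_k\xi$. Then $\|z_k\|\le2$ and
$\rho_kz_k=\psi_kd=\psi_kd'$. For $k>m+1$ choose $z_k\in Z_k$ with
$\|z_k\|\le2$ and $\rho_kz_k=\psi_kd'$. By \eqref{gamma} the vector
$\eta=\gamma z$ satisfies
\[
 (\eta,d')\in E,\qquad \sup_k\|\eta_k\|\le4,\qquad
 \Gamma_k(\xi-\eta)=0\quad\mbox{for}\ k\le m+1.
\]
The last equality with $k=m+1$ and Proposition~\ref{theta}(i) show
that
\[
 v:=\xi_{m+1}-\eta_{m+1}=\theta_{m+1}(\xi_{m+2}-\eta_{m+2})
 \in N_{m+1}^{**},\qquad \|v\|\le 5/2.
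\]
For $y\in N_{m+1}$ with $\|y\|\le\|v\|$ put
$w=(\eta+\gamma_{m+1}y,d')$. Since $\rho_{m+1}y=0$, this vector
belongs to $E$, and the above bounds give $w\in\cB$. By
Lemma~\ref{propF}(ii),
\[
 \|u-w\|_m=|\xi-\eta-\gamma_{m+1}y|_m=\|\theta_m(v-y)\|.
\]
The infimum of this expression over $y$ is zero by \eqref{appr} with
$Y=N_{m+1}$.

Every continuous seminorm on $E$ is dominated by a multiple of some
$\|\cdot\|_m$. So \eqref{A} holds with $D=\cB$ and
$U=\{u\in E:\|u\|_{m+2}\le1\}$.
\end{proof}

\begin{lemma}\label{ext}
Every operator from $E$ into a Banach space $X$ has an extension in
$\bL(\cE,X)$.
\end{lemma}
\begin{proof}
First it is shown that each $E_n$ is complemented in $\cE$. Given
$x=(x_1,\dots,x_n)\in c_0^n$, define $d=\sigma x\in c_0^\dN$
recursively by
\[
 d_1=0,\qquad
 d_{i+1}=\sum_{k\le n,\ i_k=i}n_k\,\iota_{n_k}(x_k-d_i).
\]
Then $\sigma\in\bL(c_0^n,c_0^\dN)$. The numbers $n_k$ occurring in
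one sum are distinct. Hence \eqref{pi} gives
$\pi_{n_k}d_{i_k+1}=n_k(x_k-d_{i_k})$, that is,
$\psi_k\sigma x=x_k$ for $k\le n$. Therefore
\[
 P_n(\xi,d):=\Big(\xi,\ d+\sigma\big((\rho_k\Gamma_k\xi-\psi_kd)_{k\le n}\big)\Big)
\]
is a continuous projection of $\cE$ onto $E_n$.

Now let $A\in\bL(E,X)$ and choose $m$ and $c$ with
$\|Au\|\le c\|u\|_m$. By Proposition~\ref{apprE}, $E$ is dense in
$E_{m+1}$ with respect to $\|\cdot\|_m$. Hence $A$ extends by
continuity to an operator $\bar A$ on $E_{m+1}$ with the same bound,
and $\bar AP_{m+1}$ is the required extension.
\end{proof}

\begin{proposition}\label{intoZ}
Let $X$ be one of the spaces $X_a$ and let $A\in\bL(E,X)$.
\begin{enumerate}
\item If $X=Z_l$, then $A-\lambda\Gamma_l$ is compact for some
$\lambda\in\dK$.
\item If $X$ is not among the spaces $Z_l$, then $A$ is compact.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{ext}, $A(\xi,d)=A_1\xi+A_2d$ with $A_1\in\bL(F,X)$ and
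$A_2\in\bL(c_0^\dN,X)$. By continuity $A_2$ depends on finitely many
coordinates, so it is compact by Lemma~\ref{quot}(ii).

In the case (i), Theorem~\ref{AHthm} provides $\lambda$ such that
$A_1\gamma_l-\lambda I$ is compact, and it also shows that
$A_1\gamma_k$ is compact for $k\ne l$. Thus all the operators
$(A_1-\lambda\Gamma_l)\gamma_k$ are compact, and so is
$A_1-\lambda\Gamma_l$ by Corollary~\ref{compF}. In the case (ii) all
the operators $A_1\gamma_k$ are compact, and Corollary~\ref{compF}
applies to $A_1$ itself.
\end{proof}

\section{Operators on the space $E$}\label{secT}

\subsection{The scalar-plus-compact property}

\begin{theorem}\label{main}
The space $E$ defined by \eqref{E} is a separable non-normable
Fr\'echet space with a continuous norm. Every $T\in\bL(E)$ has a
unique representation
\[
 T=\lambda I+K,
\]
where $\lambda\in\dK$ and $K$ maps a neighbourhood of zero into a
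compact subset of $E$.
\end{theorem}
\begin{proof}
The first assertion is contained in Proposition~\ref{propE}. The
representation is unique because $I$ is not compact.

Let $T\in\bL(E)$. By Proposition~\ref{intoZ}, applied to
$\Gamma_kT$, for each $k$ there is a scalar $\lambda_{i,n}$, where
$(i,n)=(i_k,n_k)$, such that
\begin{equation}\label{GT}
 \Gamma_k(T-\lambda_{i,n}I)\quad\mbox{is compact}.
\end{equation}
Composing with $\rho_k$ and using \eqref{bc}, one finds that
\begin{equation}\label{PT}
 \Big(\delta_i+\frac1n\pi_n\delta_{i+1}\Big)(T-\lambda_{i,n}I)
 \quad\mbox{is compact for all}\quad i,n\in\dN.
\end{equation}
It will be shown that the numbers $\lambda_{i,n}$ coincide.

From \eqref{lower}, \eqref{PT}, and \eqref{chi} it follows that
\[
 |\lambda_{i,n}|
 \le\chi_\cB\Big(\big(\delta_i+\tfrac1n\pi_n\delta_{i+1}\big)T\Big)
 \le\chi_\cB(\delta_iT)+\chi_\cB(\delta_{i+1}T).
\]
So for fixed $i$ the sequence $\{\lambda_{i,n}\}_n$ is bounded. Let
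$\mu_i$ be one of its limit points. For every bounded set
$D\subset E$, \eqref{PT} and \eqref{chi} give
\[
 \chi_D\big(\delta_i(T-\mu_iI)\big)
 \le|\mu_i-\lambda_{i,n}|\,\chi_D(\delta_i)
 +\frac1n\Big(\chi_D(\delta_{i+1}T)+|\lambda_{i,n}|\,\chi_D(\delta_{i+1})\Big).
\]
The right side tends to zero along a subsequence. Hence
\begin{equation}\label{DT}
 \delta_i(T-\mu_iI)\quad\mbox{is Montel for all}\quad i\in\dN.
\end{equation}
Subtract $\delta_i(T-\mu_iI)$ and
$\frac1n\pi_n\delta_{i+1}(T-\mu_{i+1}I)$ from the operator in
\eqref{PT}. The result is the Montel operator
\[
 (\mu_i-\lambda_{i,n})\,\delta_i
 +\frac{\mu_{i+1}-\lambda_{i,n}}n\,\pi_n\delta_{i+1}.
\]
By \eqref{lower} both coefficients vanish. Thus
$\mu_i=\lambda_{i,n}=\mu_{i+1}$ for all $i$ and $n$, and all these
numbers have a common value $\lambda$.

Put $K=T-\lambda I$ and let $D\subset E$ be bounded. The set $KD$ is
bounded, and by \eqref{GT} and \eqref{DT} all the sets $\Gamma_kKD$
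and $\delta_iKD$ are relatively compact. By Lemma~\ref{propF}(iii)
and Tychonoff's theorem, $KD$ is relatively compact in $\cE$, and
hence in its closed subspace $E$. So $K$ is Montel. In view of
Propositions~\ref{propE} and~\ref{apprE}, Lemma~\ref{auto} applies
with $G=E$ and shows that $K$ is compact.
\end{proof}

\begin{corollary}
There is a continuum of spaces with the properties in
Theorem~\ref{main} such that every operator between two different
ones is compact.
\end{corollary}
\begin{proof}
Split the family $\{X_a\}$ into a continuum of disjoint sequences
and carry out the construction for each of them. Let $E$ and
$\widetilde E$ come from different sequences, and let
$T\in\bL(E,\widetilde E)$. By Proposition~\ref{intoZ}(ii) all the
operators $\widetilde\Gamma_kT$ are compact. Hence \eqref{bc} gives
$\chi_D(\widetilde\delta_iT)\le\chi_D(\widetilde\delta_{i+1}T)/n$
for all $i$, $n$, and bounded $D$, so that all the operators
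$\widetilde\delta_iT$ are Montel. As in the last step of the
preceding proof, $T$ is Montel and therefore compact.
\end{proof}

\subsection{Structural and dynamical consequences}

An operator $T$ is called \textit{topologizable} \cite{Z} if for
every continuous seminorm $p$ there is a continuous seminorm $q$
such that each $p\circ T^j$, $j\in\dN$, is dominated by a multiple
of $q$. It is \textit{chaotic} if it has a dense orbit and a dense
set of periodic points. It is \textit{frequently hypercyclic} if
some orbit visits each nonempty open set at a set of times of
positive lower density.

Three known facts will be used. If $K$ is a compact operator on a
Fr\'echet space and $\lambda\ne0$, then $\lambda I+K$ is injective
if and only if it is surjective \cite{Le}. A compact operator on an
infinite-dimensional complex Banach space has a nontrivial closed
invariant subspace \cite{AS}. The spectrum of a chaotic or
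frequently hypercyclic operator on a complex Banach space has no
isolated points \cite{BMP,Sh}; see also
\cite[Chapters~5 and~9]{GP}.

\begin{theorem}
Let $E$ be the space in Theorem~\ref{main}. Then
\begin{enumerate}
\item every complemented subspace of $E$ has finite dimension or
finite codimension;
\item $E$ is isomorphic neither to a proper closed subspace nor to a
quotient by a nonzero closed subspace;
\item every $T\in\bL(E)$ is topologizable; more precisely, for all
large $n$ there is $C_n$ such that $\|T^ju\|_n\le C_n^{\,j}\|u\|_n$
for all $u\in E$ and $j\in\dN$.
\end{enumerate}
If $\dK=\dC$, then in addition
\begin{enumerate}\setcounter{enumi}{3}
\item every $T\in\bL(E)$ has a nontrivial closed invariant subspace;
\item no $T\in\bL(E)$ is chaotic or frequently hypercyclic.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $T=\lambda I+K$ and choose $m$ so that $K$ maps
$\{u:\|u\|_m\le1\}$ into a compact set.

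(i) If $T^2=T$, then $\lambda^2=\lambda$. So one of the projections
$T$ and $I-T$ is compact, and its range is finite-dimensional.

(ii) A compact operator on $E$ is neither an isomorphic embedding
nor, by the open mapping theorem, a surjection. Thus every embedding
or surjection $T$ has $\lambda\ne0$ and is therefore bijective.

(iii) Each seminorm $\|K\cdot\|_n$ is dominated by a multiple of
$\|\cdot\|_m$. Hence $\|Tu\|_n\le C_n\|u\|_n$ for $n\ge m$.

For the remaining statements let $X$ be the completion of
$(E,\|\cdot\|_m)$ and let $J_0:E\to X$ be the inclusion. Then
$K=\widehat KJ_0$ with a compact operator $\widehat K\in\bL(X,E)$.

(iv) If $\ker K\ne\{0\}$, then $T$ has an eigenvector. Otherwise put
$Y=X/\ker\widehat K$. Then $K=LJ$, where $J\in\bL(E,Y)$ is injective
with dense range and $L\in\bL(Y,E)$ is injective and compact. The
compact operator $JL$ has a nontrivial closed invariant subspace
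$M\subset Y$. The closed subspace $J^{-1}M$ is invariant under $K$,
and hence under $T$. It contains $LM\ne\{0\}$, and it differs from
$E$ because $\ran J$ is dense.

(v) The operator $\widehat T=\lambda I+J_0\widehat K\in\bL(X)$
satisfies $\widehat TJ_0=J_0T$, and $\ran J_0$ is dense. If $T$ were
chaotic or frequently hypercyclic, the same would hold for
$\widehat T$. But the spectrum of $\widehat T$ is a nonempty
countable compact set, and so it has an isolated point.
\end{proof}

Although $E$ is built from spaces with bases, it has no basis. The
following standard category argument shows that this is so for every
solution of Bonet's problem.

\begin{proposition}\label{bap}
Let $G$ be a non-normable Fr\'echet space on which every operator is
the sum of a scalar operator and a bounded one. Then no sequence of
bounded operators on $G$ converges pointwise to the identity. In
particular, $G$ has no Schauder basis.
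\end{proposition}
\begin{proof}
Suppose that $\{S_j\}$ is such a sequence. It is equicontinuous, so
$S(t):=\sum_jt_jS_j$ belongs to $\bL(G)$ for every $t\in\ell_1$. Let
$\{p_n\}$ be an increasing fundamental sequence of seminorms on $G$.
Denote by $W_m$ the space of all $(t,\lambda)\in\ell_1\times\dK$ for
which
\[
 q_{m,n}(t,\lambda):=\sup\{\,p_n(S(t)x-\lambda x):\ p_m(x)\le1\,\}<\infty,
 \quad n\in\dN.
\]
The functions $q_{m,n}$ are lower semicontinuous on
$\ell_1\times\dK$. Hence $W_m$ is a Fr\'echet space with the norms
$\|t\|+|\lambda|+q_{m,n}(t,\lambda)$, $n\in\dN$.

The coordinate projections $W_m\to\ell_1$ are injective, since $I$
is not bounded, and by assumption their ranges cover $\ell_1$. One
of these ranges is of the second category, and by the open mapping
theorem the corresponding projection is an isomorphism. The preimage
of the $j$-th unit vector $e_j$ is $(e_j,0)$, because $S_j$ is
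bounded. Therefore $\sup_jq_{m,n}(e_j,0)<\infty$ for every $n$.
Letting $j\to\infty$ shows that $\{x:p_m(x)\le1\}$ is bounded, which
contradicts the assumption that $G$ is not normable.
\end{proof}

\end{document}
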